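\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\declaretheorem[numberwithin=section,name=Theorem]{theorem}
\declaretheorem[sibling=theorem,style=definition,name=Definition]{definition}
\declaretheorem[sibling=theorem,name=Lemma]{lemma}
\declaretheorem[sibling=theorem,name=Proposition]{proposition}
\declaretheorem[sibling=theorem,name=Corollary]{corollary}
\declaretheorem[style=remark,name=Example]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\lv}[2]{\langle#1\rangle_{#2}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pic}{\mathcal{P}}
\newcommand{\Exc}{\mathcal{E}}
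\newcommand{\Tem}{\mathcal{T}}

\begin{document}
\title{Asymptotic formulas for the factor complexity of morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the precise growth of the factor complexity of morphic words, that is, of automatic sequences based on abstract numeration systems. We prove that if this function is not $O(n)$, then it is asymptotically equal to $cn\log\log n$, $cn\log n$, or $cn^{1+1/d}$ for a constant $c>0$ and an integer $d\ge1$. The oscillations familiar from $k$-automatic sequences are thus confined to the linear range. In the first two cases we show that the first difference of the complexity is asymptotically equal to $c\log\log n$ or $c\log n$, and that $c$ is a rational combination of reciprocals of logarithms of Perron numbers. As an application, a sequence that is automatic in a Bertrand numeration system with a regular numeration language has complexity either $O(n)$ or asymptotically equal to $cn^2$.
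\end{abstract}

\section{Introduction}
The factor complexity $p_\x(n)$ of an infinite word $\x$ is the number of distinct blocks of length $n$ in $\x$. It is natural to ask what this function can be when $\x$ is produced by a finite automaton reading the representations of the integers. The answer depends on the numeration system. Integer bases give the $k$-automatic sequences, Parry and Bertrand systems give larger classes, and abstract numeration systems give all morphic words \cite{RM}. The definitions we need are in \autoref{sec:basics}.

Cobham \cite{Cob} proved that $k$-automatic sequences have complexity $O(n)$. Massuir, Peltom\"aki, and Rigo \cite{MPR} extended this to Parry-automatic sequences. They also gave a Bertrand-automatic sequence of quadratic complexity, and they left open whether the orders $n\log n$ and $n\log\log n$ occur in that class. These orders come from Pansiot's theorem \cite{Pan84}: the complexity of a fixed point of a substitution has order $1$, $n$, $n\log\log n$, $n\log n$, or $n^2$. Pansiot \cite{Pan85} then found morphic words with complexity of order $n^{1+1/d}$ and asked for the complexity function of a general morphic word. Devyatov \cite{Dev} showed that it is $\Theta(n^{1+1/d})$ or $O(n\log n)$, and conjectured that codings create no new order in the second range; see \cite{DLR,Hen}.

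All these statements describe $p_\x$ up to a bounded factor. Finer information has been obtained for particular words and classes of fixed points by following bispecial factors through the substitution \cite{Cas97,CN,Klo}. This method requires that factors can be desubstituted in an essentially unique way, and a coding may destroy that property. In the linear range there is in general no asymptotic constant to find: for the Thue--Morse word, $p_\x(n)/n$ oscillates between $3$ and $10/3$. The first difference $s_\x(n)=p_\x(n+1)-p_\x(n)$ is more delicate still. It is bounded when $p_\x(n)=O(n)$, by a theorem of Cassaigne \cite{Cas96}, but for general words of barely superlinear complexity it need not be $O(p_\x(n)/n)$ \cite{GMZ}.

In this paper, we show that the oscillation disappears as soon as a morphic word leaves the linear range. For some $c>0$, we then have
\[
p_\x(n)\sim cn\log\log n,\qquad p_\x(n)\sim cn\log n,\qquad\text{or}\qquad p_\x(n)\sim cn^{1+1/d}.
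\]
In the first two cases we prove the stronger statement $s_\x(n)\sim p_\x(n)/n$, and we describe the arithmetic nature of $c$. The precise result is \autoref{thm:main}. To our knowledge, the existence of $c$ is new even for fixed points of substitutions. The orders of magnitude are those conjectured by Devyatov. They come out of the argument along the way, and we use neither his theorem nor Pansiot's. We do not determine $s_\x$ in the third case, and we give no algorithm for computing $c$.

The constant is not a function of the growth rates of the letters (\autoref{exa:constant}). To find it, one must control all coincidences between factors created in different parts of the substitution. Our main tool is a rigidity theorem: if two self-similar branches of a morphic word agree, after a shift, on a stretch much longer than the shift, then they agree forever. Its proof combines markers, in the spirit of Durand's return words \cite{Dur}, with Ehrenfeucht's compactness property, whose use for iterated morphisms goes back to Culik and Karhum\"aki \cite{CK}. The separation of slow blocks from fast letters comes from \cite{Pan84,Dev}.

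We proceed as follows. \autoref{sec:basics} fixes notation and quotes two finiteness theorems. In \autoref{sec:fac} we state the main result and put morphic words in a normal form. Rigidity is proved in \autoref{sec:rigid}. The two cases of the main result are treated in \autoref{sec:exp} and \autoref{sec:poly}, and \autoref{sec:bertrand} returns to Bertrand numeration systems.

\section{Basics}\label{sec:basics}
\subsection{Background on Morphic Words}
For general references, see \cite{AS,CN}. We write $z[i]$ for the letter of a word $z$ at position $i\ge0$, $z[i..j)$ for the factor $z[i]\cdots z[j-1]$, and $S$ for the shift. The notation $f\asymp g$ means $f=\Theta(g)$, and $f\prec g$ means $f=o(g)$. If $\deg W$ is the number of letters $a$ such that $Wa$ is a factor of $\x$, then
\begin{equation}\label{eq:special}
s_\x(n)=\sum_W(\deg W-1),
\end{equation}
the sum being over the factors of length $n$. A factor is \emph{right special} if $\deg W\ge2$.

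A \emph{substitution} is a non-erasing morphism $\sigma\colon A^*\to A^*$ over a finite alphabet. If $\sigma(a)=av$ with $v\ne\varepsilon$, then $\w=av\sigma(v)\sigma^2(v)\cdots$ is a fixed point. A word $\x$ is \emph{morphic} if $\x=h(\w)$ for such a fixed point and a non-erasing morphism $h$. We call $(\sigma,h,a)$ a \emph{presentation} of $\x$. One can always take $h$ to be a coding, and erasing morphisms give no further infinite words \cite[Sect.~7.7]{AS}. We discard the letters that do not occur in $\w$ and set
\[
\lv{V}{k}=h(\sigma^k(V)).
\]
Thus $\x=\lv{\w}{k}$ for all $k$. A word $V$ is \emph{bounded} if $\abs{\lv Vk}$ is bounded in $k$, and \emph{growing} otherwise. After replacing $\sigma$ by a power, we may assume the following.
\begin{enumerate}[(N1)]
\item Every irreducible diagonal block of the incidence matrix of $\sigma$ is primitive or zero.
\item We have $\sigma^2(c)=\sigma(c)$ for every bounded letter $c$.
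\end{enumerate}
By (N1) and the Perron--Frobenius theorem, every nonempty word $V$ satisfies
\begin{equation}\label{eq:growth}
\abs{\lv Vk}=P(k)\beta^k+O(\theta^k),\qquad 0<\theta<\beta,
\end{equation}
where $P$ is a polynomial with positive leading coefficient and $\beta\ge1$ is the spectral radius of a primitive block. If $\beta>1$, it is a \emph{Perron number}. If $\beta=1$, then $\abs{\lv Vk}=P(k)$ for large $k$, and $P\in\Q[X]$. The \emph{type} of $V$ is the function $k^{\deg P}\beta^k$, and it is \emph{exponential} if $\beta>1$. Types are totally ordered by $\prec$. The type of a word is the largest type of its letters, and $V$ and $\sigma(V)$ have the same type.

If $\sigma(b)=ubv$ for a letter $b$, then
\begin{equation}\label{eq:loop}
\lv bk=\lv u{k-1}\cdots\lv u0\,h(b)\,\lv v0\cdots\lv v{k-1}.
\end{equation}
So $b$ has the same type as $uv$ if that type is exponential, and $b$ has type $k^{e+1}$ if $uv$ has type $k^e$.

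\subsection{Two Finiteness Theorems}
The first result is Ehrenfeucht's compactness property.

\begin{theorem}[Albert and Lawrence \cite{AL}, Guba \cite{Gub}]\label{thm:compact}
Every system of equations between words over a finite set of unknowns has a finite subsystem with the same solutions in a given free monoid.
\end{theorem}

A set $K$ of integers has \emph{Banach density zero} if $\abs{K\cap I}=o(\abs I)$ uniformly over intervals $I$ as $\abs I\to\infty$. If this fails, then there is $p\ge1$ such that $k,k+p\in K$ for infinitely many $k$.

\begin{theorem}[Bell, Ghioca, and Tucker \cite{BGT}]\label{thm:bgt}
Let $\Phi\colon\mathbb{C}^N\to\mathbb{C}^N$ be a polynomial map, $z\in\mathbb{C}^N$, and $Y\subseteq\mathbb{C}^N$ an algebraic set. Then $\{l\ge0\mid\Phi^l(z)\in Y\}$ is the union of finitely many arithmetic progressions and a set of Banach density zero.
\end{theorem}

\section{Factor Complexity}\label{sec:fac}
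Here is our main result.

\begin{theorem}\label{thm:main}
Let $\x$ be a morphic word whose factor complexity is not $O(n)$. Then there is a constant $c>0$ such that one of the following holds.
\begin{enumerate}[(i)]
\item $s_\x(n)\sim c\log\log n$ and $p_\x(n)\sim cn\log\log n$. Here $c=q/\log\beta$ with $q$ rational and $\beta$ a Perron number.
\item $s_\x(n)\sim c\log n$ and $p_\x(n)\sim cn\log n$. Here $c=\sum_iq_i/\log\beta_i$ for finitely many rationals $q_i$ and Perron numbers $\beta_i$.
\item $p_\x(n)\sim cn^{1+1/d}$ for an integer $d\ge1$.
\end{enumerate}
\end{theorem}

We begin with a normal form in which all periodic behavior is carried by blocks of a special letter $0$.

\begin{definition}
A presentation $(\sigma,h,a)$ is \emph{tight} if its alphabet is a disjoint union $A_0\cup A_1$, with $a\in A_1$, such that
\begin{itemize}
\item $\sigma(A_0)\subseteq A_0^*$ and $h(A_0)\subseteq0^*$;
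\item for $e\in A_1$, the word $\sigma(e)$ begins and ends with letters of $A_1$, and $h(e)$ begins and ends with nonzero letters.
\end{itemize}
The letters of $A_1$ are \emph{solid}. A maximal nonempty block of letters of $A_0$ in $\w$ is a \emph{gap}. Solid letters and gaps are called \emph{pieces}.
\end{definition}

The word $\w$ is a product of pieces. The substitution maps a gap to a gap and a solid letter to a product of pieces. There may be infinitely many gaps, but they have finitely many types.

Fix a type $g$ and call a piece \emph{fast} if its type is at least $g$, and \emph{slow} otherwise. Send a fast solid letter $e$ to the first fast piece of $\sigma(e)$ if that piece is solid, and to a fixed symbol $*$ if it is a gap. Send $*$ to itself. This is a self-map of a finite set, and its $t$th power is the corresponding map for $\sigma^t$. So, passing to a power of $\sigma$ again, we may assume the following for all $g$.
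\begin{enumerate}[(N3)]
\item If the first fast piece $b$ of $\sigma(e)$ is solid, then the first fast piece of $\sigma(b)$ is $b$. The same holds with ``last'' in place of ``first''.
\end{enumerate}

Fix a prefix $w_0$ of $\w$ that is a product of pieces and contains $\sigma(e)$ for every solid $e$. A \emph{cut} is a factorization $w_0=VV'$ into nonempty products of pieces. At \emph{level} $k$, it marks the point of $\x$ where the prefix $\lv Vk$ ends.

\begin{lemma}\label{lem:cut}
Every sufficiently long factor $W\notin0^*$ of $\x$ has, for some $k$, an occurrence in $\lv{w_0}k$ that crosses a cut at level $k$.
\end{lemma}
\begin{proof}
Let $j$ be minimal such that $W$ is a factor of $\lv ej$ for some solid $e$. As $W$ is long, $j\ge1$. The word $W$ occurs in $\lv{\sigma(e)}{j-1}$ but not in the image of a single piece of $\sigma(e)$. Take $k=j-1$.
\end{proof}

\begin{proposition}\label{pro:normal}
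Let $\x$ be a morphic word that is not ultimately periodic. There are an integer $Q$ and a word $\x'$ with a tight presentation such that $p_\x(n+Q)-p_{\x'}(n)$ is eventually constant and
\begin{enumerate}[(Z)]
\item if all powers of a word $q$ are factors of $\x'$, then $q\in0^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A common period.} We may assume that $0$ does not occur in $\x$. Then any presentation of $\x$ is tight with $A_0=\emptyset$, and we assume (N1)--(N3). If $V'$ is growing, then $\lv{V'}k$ converges to an infinite word. Indeed, by (N3), $\sigma(V')$ begins with $V_0b$, where $\sigma(b)=ubv$, the words $V_0$ and $u$ are bounded, and $b$ is growing. By (N2) and \eqref{eq:loop}, the limit is $\lv{V_0}1\lv u1^\omega$ if $u\ne\varepsilon$, and $\lv{V_0}1\lim_k\lv bk$ otherwise. The same holds for suffixes.

Let $q$ be a primitive word all of whose powers are factors of $\x$. By \autoref{lem:cut}, there is a cut $w_0=VV'$ such that arbitrarily long factors of $q^\omega$ are prefixes of words $\lv{V'}k$, or suffixes of words $\lv Vk$. The corresponding limit word then has least period $\abs q$. There are finitely many cuts, so some $Q\ge1$ is a multiple of all such $\abs q$.

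\emph{Erasing the periodic parts.} Let $\x'[i]=0$ if $\x[i]=\x[i+Q]$. Otherwise let $\x'[i]$ be the word $\x[i..i+Q+1)$, viewed as a nonzero letter. The sequence of windows of length $Q+1$ of $\w$ is a fixed point of the substitution that sends a window $u$ to the first $\abs{\sigma(u[0])}$ windows of $\sigma(u)$. Taking $h$ to be a coding, we see that $\x'$ is morphic. It has infinitely many nonzero letters.

The factors of length $n+Q$ of $\x$ map onto the factors of length $n$ of $\x'$. A factor other than $0^n$ has a unique preimage: a nonzero letter gives $Q+1$ consecutive letters of $\x$, and the others are recovered one at a time in both directions. The preimages of $0^n$ are determined by their first $Q$ letters, so their number is non-increasing in $n$. Hence $p_\x(n+Q)-p_{\x'}(n)$ is eventually constant.

Suppose that all powers of some $q\notin0^*$ are factors of $\x'$, and let $W_N$ be the preimage of $q^N$. Then $W_{N-1}$ is both a prefix and a suffix of $W_N$. So the words $W_N$ are prefixes of one word of period $\abs q$, which must also have period $Q$. Then $q\in0^*$, a contradiction. This proves (Z).

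\emph{Tightness.} Take a presentation of $\x'$. Replace $\sigma$ by a power so that the set of letters of $\sigma^k(c)$ is independent of $k\ge1$ for each $c$, and replace $h$ by $h\sigma$. Let $A_0=\{c\mid h(c)\in0^*\}$, and let $A_1$ be its complement. Then $\sigma(A_0)\subseteq A_0^*$, and $\sigma(e)$ contains a letter of $A_1$ for $e\in A_1$. Write
\[
\sigma(e)=\lambda_e\,\overline{\sigma(e)}\,\rho_e,\qquad h(e)=0^{l_e}\,\overline{h(e)}\,0^{r_e},
\]
where $\lambda_e,\rho_e\in A_0^*$, the word $\overline{\sigma(e)}$ begins with $e^-\in A_1$ and ends with $e^+\in A_1$, and $\overline{h(e)}$ begins and ends with nonzero letters. Add to $A_0$ a letter $\#_{e,f}$ for all $e,f\in A_1$. Keep $\sigma$ and $h$ on the old letters of $A_0$, and set
\[
\sigma'(\#_{e,f})=\rho_e\lambda_f\#_{e^+,f^-},\qquad h'(\#_{e,f})=0^{r_e+l_f},\qquad h'(e)=\overline{h(e)}.
\]
Let $\sigma'(e)$ be $\overline{\sigma(e)}$ with $\#_{f,f'}$ inserted between any two successive letters $f,f'$ of $A_1$. By induction, $\sigma'^k(a)$ is obtained in the same way from $\sigma^k(a)$, up to the order of the letters inside each gap. Hence the new presentation generates $\x'$ without its leading zeros. Dropping these changes the complexity by an eventually constant amount and preserves (Z).

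Finally, $h'$ may erase some of the new letters. Pass once more to a power with stable sets of letters, replace $h'$ by $h'\sigma'$, and delete the letters whose image is then empty. Their descendants are deleted too, and the result is a non-erasing tight presentation.
\end{proof}

It suffices to prove \autoref{thm:main} for $\x'$. \emph{Until the end of \autoref{sec:poly}, the word $\x$ satisfies (Z) and has a tight presentation satisfying (N1)--(N3).} Either every growing piece has exponential type, or some piece has type $k^d$ with $d\ge1$. These cases are settled by \autoref{thm:exp} and \autoref{thm:poly}, which together prove \autoref{thm:main}. Both use the next observation.

\begin{lemma}\label{lem:growing}
If $b$ is solid and $\sigma^t(b)=ubv$, then each of $u$ and $v$ is empty or growing.
\end{lemma}
\begin{proof}
If $u\ne\varepsilon$, it begins with a solid letter, so $\lv u1\notin0^*$. If $u$ were bounded, then (N2) and \eqref{eq:loop} for $\sigma^t$ would put all powers of $\lv u1$ in $\x$, against (Z). The case of $v$ is symmetric.
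\end{proof}

\section{Rigidity of Rays}\label{sec:rigid}
A solid letter $b$ of exponential type $G$ is a \emph{source} if $\sigma(b)=ubv$, where $u$ contains no piece of type $G$. By \eqref{eq:loop}, the word $v$ has type $G$. The \emph{ray} of $b$ is
\[
R_b=h(b)\lv v0\lv v1\lv v2\cdots.
\]
The word $\lv bk$ ends with a prefix of $R_b$ of length $\asymp G(k)$. Each $\lv vj$ contains a nonzero letter, so $R_b$ is not ultimately periodic by (Z). With $\y=v\sigma(v)\sigma^2(v)\cdots$, we have for every $j$
\begin{equation}\label{eq:tiling}
R_b=P_j\lv{\y}j,\qquad\abs{P_j}=O(G(j)).
\end{equation}
Left-infinite rays are defined symmetrically, and the results of this section hold for them too.

The first lemma has a known counterpart for automatic sequences \cite{AC}.

\begin{lemma}\label{lem:initial}
For every ray $R$ there is $C$ such that, for all $t\ge1$, no prefix of $R$ of length at least $Ct$ has period $t$.
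\end{lemma}
\begin{proof}
Some letter $c$ of type $G$ occurs infinitely often in $\y$. Write $\y=y_0r_1r_2\cdots$, where each $r_i$ begins with $c$. By \autoref{thm:compact}, the system $r_ir_{i'}=r_{i'}r_i$ is equivalent to its subsystem with $i,i'\le N$, for some $N$.

Given $t$, let $j$ be minimal with $\abs{\lv cj}\ge t$. The prefix $P_j\lv{y_0r_1\cdots r_Nc}j$ of $R$ has length at most $Ct$, with $C$ independent of $t$. Suppose that it has period $t$. Then it is a factor of $q^\omega$ for a primitive word $q$ with $\abs q\le t$. All occurrences of $\lv cj$ in $q^\omega$ are congruent modulo $\abs q$, so $\lv{r_1}j,\ldots,\lv{r_N}j$ are powers of one conjugate of $q$. They commute, hence all the words $\lv{r_i}j$ commute. Then $R$ is ultimately periodic, a contradiction.
\end{proof}

In the next theorem, nothing is assumed about the relation between the growth rates of the two rays.

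\begin{theorem}\label{thm:rigid}
For any rays $R$ and $R'$ there is $C$ with the following property. If $S^iR$ and $S^{i'}R'$ have a common prefix of length $C(i+i'+1)$, then $S^iR=S^{i'}R'$.
\end{theorem}
\begin{proof}
Suppose not. For each $\nu\ge1$ there are $i,i'$ such that $S^iR\ne S^{i'}R'$ have a common prefix of length $\nu t$, where $t=i+i'+1$. Necessarily $t\to\infty$ with $\nu$. All constants below are independent of $\nu$. Let $G,\y$ and $G',\y'$ belong to $R$ and $R'$, and choose $j,j'$ with $G(j)\asymp t\asymp G'(j')$. By \eqref{eq:tiling},
\[
R=P\lv{\y}j,\qquad R'=P'\lv{\y'}{j'},\qquad\abs P,\abs{P'}=O(t).
\]
Call the images of the pieces of $\y$ and $\y'$ in these factorizations \emph{tiles}. A piece of $\y$ of type $G$, or of $\y'$ of type $G'$, is \emph{main}, and so is its tile. Both words have infinitely many main pieces. There are constants $c_1,c_2>0$ such that main tiles have length at least $c_1t$, and the images of single letters have length at most $c_2t$. The tile of a fixed piece has length $O(t)$, and length $o(t)$ if the piece is not main. In particular, if a fixed piece is far enough along $\y$, then for large $\nu$ its tile lies in the common prefix and corresponds to a part of $R'$ beyond $P'$.

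We shall mark a bounded number of \emph{special points} in each solid tile, depending only on the word that the tile spells, so that the following holds, possibly after exchanging $R$ and $R'$.
\begin{itemize}
\item[$(\ast)$] For infinitely many pieces of $\y$, and for all large $\nu$ depending on the piece, its tile contains a point that is a special point or a tile boundary in both $R$ and $R'$.
\end{itemize}

Suppose first that one of the two words, say $\y$, has a main gap. It then has infinitely many, since $\sigma(\y)$ is a suffix of $\y$. Declare special the right end of each maximal block of at least $c_1t$ zeros in a solid tile. The tile of a main gap is such a block of $R$. The corresponding block of $R'$ is either a gap tile or lies inside a solid tile, because solid tiles begin and end with nonzero letters. This gives $(\ast)$.

Suppose now that all main pieces of $\y$ and $\y'$ are solid. Let $e$ be a main letter occurring infinitely often in $\y$. The number of main letters in $\sigma^l(e)$ tends to infinity with $l$, since $G$ is exponential. By (N3), the image of each of them contains a source of type $G$. So we can fix $l$ such that $\sigma^l(e)$ contains more than $2(c_2/c_1+3)$ occurrences of such sources. For a small constant $c_3>0$, let $X_b$ be the prefix of length $\floor{c_3t}$ of $R_b$. Then $\lv ej=\lv{\sigma^l(e)}{j-l}$ contains more than $2(c_2/c_1+3)$ disjoint occurrences of words $X_b$. Declare special the starting points of all occurrences of these words inside solid tiles. By \autoref{lem:initial}, there are boundedly many in each tile.

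Consider a fixed, sufficiently far occurrence of $e$ in $\y$. Its tile meets at most $c_2/c_1+2$ main tiles of $R'$. So it meets at most $c_2/c_1+3$ of the stretches, possibly empty, that separate successive main tiles of $R'$. These stretches have length $o(t)$, so each meets at most two of our disjoint occurrences. One occurrence therefore lies inside a main tile of $R'$, which is solid. Its starting point is special on both sides, and $(\ast)$ holds again.

Now split each solid tile at its special points, adding empty words so that the number of parts does not depend on $\nu$. Introduce unknowns for these parts and for the words $\lv cj$ and $\lv c{j'}$ with $c\in A_0$. We obtain two infinite words $Y,Y'$ over a finite set of unknowns, independent of $\nu$, and morphisms $\varphi_\nu$ such that $R=P\varphi_\nu(Y)$ and $R'=P'\varphi_\nu(Y')$.

A point given by $(\ast)$ is the end of $P\varphi_\nu(Y[0..l))$ in $R$ and of $P'\varphi_\nu(Y'[0..l'))$ in $R'$, for some pair $(l,l')$. For a fixed piece, this pair takes finitely many values as $\nu$ varies, since the point is at position $O(t)$. Both coordinates tend to infinity with the position of the piece. By a diagonal argument, we pass to a subsequence of $\nu$ and find pairs $(l_r,l'_r)$, increasing in both coordinates, each of which describes such a point for all large $\nu$. Each of the equations
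\[
Y[l_r..l_{r+1})=Y'[l'_r..l'_{r+1}),\qquad r\ge1,
\]
is then satisfied by $\varphi_\nu$ for all large $\nu$. By \autoref{thm:compact}, for large $\nu$ they are all satisfied at once. The words $S^iR$ and $S^{i'}R'$ agree up to the first point, and the equations show that they agree after it. This is a contradiction.
\end{proof}

\section{Exponential Growth}\label{sec:exp}
In this section every growing piece has exponential type. Let these types be $g_1\prec\cdots\prec g_m$, where $g_i(k)=k^{d_i}\beta_i^k$, and put $g_0=1$.

\begin{theorem}\label{thm:exp}
If $m=1$, then $s_\x$ is bounded. If $m>1$ and $\beta_1=\beta_m$, then case (i) of \autoref{thm:main} holds. If $\beta_1<\beta_m$, then case (ii) holds.
\end{theorem}

The letter $a$ has type $g_m$, and by \eqref{eq:loop} so do infinitely many pieces of $\w$. Lengthen $w_0$ so that it contains a piece of each type $g_1,\ldots,g_m$ and ends with a piece of type $g_m$.

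A \emph{family} consists of a cut and an index $i$ with $0\le i<m$. For this family, call a piece fast if its type is at least $g_{i+1}$. The cut lies between two successive fast pieces of $w_0$. Applying $\sigma$, we find that its image lies between two successive fast pieces $b,b'$ of $\sigma(w_0)$, in a factor $bBb'$. By (N3), either $b'$ is a gap or it is a source with $\sigma(b')=u'b'v'$ and $u'$ slow. Symmetrically, $b$ is a gap or $\sigma(b)=vbu$ with $u$ slow. Put $u=\varepsilon$ if $b$ is a gap, and $u'=\varepsilon$ if $b'$ is a gap. Then
\[
\lv{bBb'}k=L_kM_kR_k,\qquad M_k=\lv u0\cdots\lv u{k-1}\,\lv Bk\,\lv{u'}{k-1}\cdots\lv{u'}0.
\]
Here $R_k$ is a prefix of a fixed word $R$, which is a ray or $0^\omega$, and $L_k$ is a suffix of a fixed left-infinite word $L$ of the same kind. Both have length $\Omega(g_{i+1}(k))$. We call $L$ and $R$ the \emph{flanks} and $M_k$ the \emph{core}. The cut at level $k+1$ lies in the core or at one of its ends.

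By \autoref{lem:growing}, there are two possibilities. Either $M_k$ is eventually constant, or $i\ge1$ and $\abs{M_k}$ is $O(g_i(k))$ and has the form \eqref{eq:growth} with $\beta>1$. In the second case the family is \emph{active}. Every index $i$ with $1\le i<m$ has an active family: take a cut next to a piece of type $g_i$.

We adjust the flanks of the active families, on both sides, in two ways. If $R=0^\omega$, then $M_k$ ends with a nonzero letter $c$, which is constant for large $k$ by (N3). We move it from the core to the flank, so that $R=c0^\omega$. If several of the rays have a common infinite suffix, we replace them all by one such suffix and move the removed letters into the cores.

\begin{lemma}\label{lem:flank}
There is $C\ge1$ with the following property. Let $R,R'$ be right flanks of active families and $U,U'$ finite words. If $UR$ and $U'R'$ have a common prefix of length $C(\abs U+\abs{U'}+1)$, then $R=R'$ and $U=U'$. The symmetric statement holds for left flanks.
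\end{lemma}
\begin{proof}
If both flanks are suffixes of rays, \autoref{thm:rigid} gives $UR=U'R'$. Then $R=R'$ by our adjustment, and $\abs U=\abs{U'}$ because rays are not ultimately periodic. If both have the form $c0^\omega$, compare the last nonzero letters. The mixed case is impossible for large $C$, because a block of zeros starting at position $t$ in a ray has length $O(t+1)$.
\end{proof}

In particular, if a prefix of a right flank, or a suffix of a left flank, has length $\ell$ and period $t$, then $\ell<C(t+1)$.

For a large constant $D$, to be fixed below, let
\[
I_i(n)=\{k\mid g_i(k)\le n/D\text{ and }g_{i+1}(k)\ge Dn\}.
\]
Let $\Pic(n)$ be the set of triples $(L,M_k,R)$ given by the active families, where $k\in I_i(n)$ and $i$ is the index of the family. We call these triples \emph{pictures}, and we put $N(n)=\abs{\Pic(n)}$. A picture given by several families is counted once. We shall show that $N(n)$ counts right special factors up to a bounded error. For this we need an elementary lemma.

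\begin{lemma}\label{lem:pair}
Let $z,z'$ be words of length at most $3n$. The number of words $W$ of length $n$ such that $Wa$ occurs in $z$ and $Wb$ occurs in $z'$, for some letters $a\ne b$, is bounded by an absolute constant.
\end{lemma}
\begin{proof}
Describe such a word by the positions $(i,i')$ of $a$ in $z$ and of $b$ in $z'$. Group the pairs into boundedly many boxes of side $n/10$. Two pairs in one box with the same difference $i'-i$ are equal, since otherwise the mismatch of one would lie inside the match of the other.

Suppose that a box contains two pairs. Their differences differ by some $\pi$ with $0<\pi\le n/5$. Let $i_0$ and $i'_0$ be the least coordinates in the box. Comparing the two matches, we see that the $\floor{9n/10}$ letters of $z$ before $i_0$, and those of $z'$ before $i'_0$, have period $\pi$. Let $f\ge i_0$ be the first position with $z[f]\ne z[f-\pi]$, or $\infty$ if there is none, and define $f'$ likewise.

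Take any pair $(i,i')$ of the box. If $W$ breaks the period $\pi$ in its second half, then the first break there is at $f$ in $z$ and at $f'$ in $z'$. So $i'-i=f'-f$, which determines the pair. Otherwise, $a\ne b$ forces $i=f$ or $i'=f'$. Hence each box gives at most three words.
\end{proof}

\begin{proposition}\label{pro:count}
If $D$ is large enough, then $s_\x(n)=N(n)+O(1)$.
\end{proposition}
\begin{proof}
With $C$ from \autoref{lem:flank}, put $\eta=1/(8C)$, $\delta=\eta/(8C^2)$, and $\mu=\floor{\eta n/2}$. Choose $D$ so that, for large $n$, every picture $(L,M,R)$ has $\abs M\le\delta n$, and $M$ together with $2n$ letters of each flank is a factor of $\x$. The \emph{head} of a flank is the word of length $\mu$ at its finite end. By the remark after \autoref{lem:flank}, a head has $O(1)$ occurrences in any word of length at most $3n$.

There is a set $\Exc$ of $O(1)$ words of length at most $3n$ such that every factor of $\x$ of length $n+1$
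\begin{equation}\label{eq:cover}
\text{occurs in a word of $\Exc$, or occurs in $LMR$ and meets $M$ for some $(L,M,R)\in\Pic(n)$.}
\end{equation}
Indeed, by \autoref{lem:cut}, a factor other than $0^{n+1}$ crosses a cut at a level $k+1$ with $n=O(g_m(k))$. All but $O(1)$ such values of $k$ lie in some $I_i(n)$. We put in $\Exc$ the neighborhoods of radius $n+1$ of the cuts at the remaining levels, the corresponding neighborhoods for the inactive families, the $2n$ letters at the finite end of each flank, and $0^{n+1}$.

Call a word $W$ of length $n$ \emph{anchored} if it is a suffix of $LU$, where $L$ is a left flank of an active family and $\abs U\le\eta n$. By \autoref{lem:flank}, $W$ determines $L$ and $U$. We split the sum \eqref{eq:special} accordingly.

\emph{Anchored factors contribute $N(n)+O(1)$.} Fix $L$, and let $N_L$ be the number of pictures with left flank $L$. Consider the tree of prefixes of length at most $\floor{\eta n}+1$ of the corresponding words $MR$. By \autoref{lem:flank}, it has $N_L$ leaves. If $N_L>0$, the sum over its inner nodes of the number of children minus one is $N_L-1$. Each inner node $U$ gives an anchored factor, and its children give right extensions. So the contribution of $L$ is at least $N_L-1$.

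For the upper bound, it suffices to add $O(1)$ branches to the tree so that it contains $Ua$ whenever $W$ is anchored by $(L,U)$ and $Wa$ is a factor of $\x$. Suppose that $Wa$ occurs in a picture $(L',M',R')$ as in \eqref{eq:cover}. The core $M'$ starts at or before the letter $a$. If $U$ starts within $\eta n$ of the start of $M'$, then \autoref{lem:flank} shows that $L=L'$ and that the two starting points coincide. So $Ua$ is already in the tree. Otherwise $U$ starts at least $\mu$ letters into $R'$. In this case, and also when $Wa$ occurs in a word of $\Exc$, the head of $L$ followed by $Ua$ occurs in a word of $\Exc$. The head has $O(1)$ such occurrences, and each accounts for one branch.

\emph{There are $O(1)$ other right special factors.} Let $W$ be not anchored, and let $Wa$ and $Wb$ be factors with $a\ne b$. If $Wa$ occurs in a picture $(L,M,R)$ as in \eqref{eq:cover}, then $M$ starts more than $\eta n$ letters before the end of $W$. Hence
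\begin{equation}\label{eq:end}
W\text{ ends with }R[0..r),\qquad\mu\le r<n,\qquad a=R[r].
\end{equation}
If both $Wa$ and $Wb$ occur in words of $\Exc$, apply \autoref{lem:pair}. Suppose that $Wa$ occurs in a picture and $Wb$ occurs in $z\in\Exc$. The head of $R$ has $O(1)$ positions in $z$. From such a position, the first mismatch between $z$ and $R$ locates $b$, and so determines $W$.

Suppose finally that $Wa$ and $Wb$ occur in pictures $(L,M,R)$ and $(L',M',R')$, with lengths $r\le r'$ in \eqref{eq:end}. Put $t=r'-r$. The head of $R$ occurs in $R'$ at position $t<n$, so there are $O(1)$ possibilities for $(R,R',t)$. Each determines $r$ as the first mismatch between $R$ and $S^tR'$. The words $R'[0..t)R$ and $R'$ are distinct and have a common prefix of length $\mu$, so $t\ge\mu/C-1$ by \autoref{lem:flank}. Now $LM$ ends with $R'[0..t)$, and $t\ge C(2\delta n+1)$ for large $n$. By \autoref{lem:flank} again, this determines $L$ and $M$, and therefore $W$.
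\end{proof}

It remains to understand when two families give the same picture.

\begin{lemma}\label{lem:coincide}
Let $(M_k)$ and $(M'_k)$ be the cores of two active families, and let $K$ be the set of $k$ such that $M_k=M'_{k'}$ for some $k'$. Then $K$ is the union of finitely many arithmetic progressions and a set of Banach density zero. If $K$ does not have Banach density zero, there are rationals $r>0$ and $s$ such that $k'=rk+s$ for all large $k\in K$.
\end{lemma}
\begin{proof}
We may assume that $K$ does not have Banach density zero. For $k\in K$, comparing lengths gives
\begin{equation}\label{eq:lengths}
P(k)\beta^k=P'(k')\beta'^{k'}(1+O(\rho^k))
\end{equation}
with $\rho<1$ and $\beta,\beta'>1$. Hence $k'=rk+O(\log k)$, where $r=\log\beta/\log\beta'$. Choose $p\ge1$ such that $k,k+p\in K$ for infinitely many $k$, and let $k'$ and $k'+p'$ be their partners. Dividing the two instances of \eqref{eq:lengths} shows that $\beta'^{p'}\to\beta^p$. So $p'=rp$ for large $k$, and $r$ is rational. The same quotient now reads
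\[
1+\frac{p\deg P}{k}=1+\frac{p\deg P'}{k}+o(1/k),
\]
so $\deg P=\deg P'$. By \eqref{eq:lengths}, $k'-rk$ converges along $K$. It lies in $p^{-1}\Z$, so it is eventually a constant $s$.

Embed the free monoid on the alphabet of $\x$ in $\mathrm{SL}_2(\Z)$. Consider the matrices of the words $\lv ck$ for all letters $c$, of $\lv u0\cdots\lv u{k-1}$, and of $\lv{u'}{k-1}\cdots\lv{u'}0$. Passing from $k$ to $k+1$ acts on this tuple by a polynomial map, and the matrix of $M_k$ is a polynomial function of it. The same holds for $M'_{k'}$. The integer points of the line $k'=rk+s$ form an arithmetic progression, along which the pair of tuples follows an orbit of a polynomial map. The equality $M_k=M'_{k'}$ is an algebraic condition, so \autoref{thm:bgt} applies.
\end{proof}

\begin{proof}[Proof of \autoref{thm:exp}]
If $m=1$, no family is active, and $s_\x$ is bounded by \autoref{pro:count}. Let $m>1$, and put
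\[
\kappa_i(n)=\frac{\log n-d_i\log\log n}{\log\beta_i}.
\]
For $i\ge1$, the set $I_i(n)$ is an interval with endpoints $\kappa_{i+1}(n)+O(1)$ and $\kappa_i(n)+O(1)$, and its length tends to infinity. Within one active family, distinct large $k$ give cores of distinct lengths. Every index $i\ge1$ has an active family, so
\begin{equation}\label{eq:order}
N(n)\asymp\kappa_1(n)-\kappa_m(n).
\end{equation}

Order the active families, and count each picture in the first family that contributes it to $\Pic(n)$. Fix a family of index $i$. By \autoref{lem:coincide}, the values of $k$ counted for it form, apart from a fixed set of Banach density zero, a subset of $I_i(n)$ given by a fixed Boolean combination of periodic sets and conditions $rk+s\in I_{i'}(n)$. All the intervals involved have endpoints $q\kappa_j(n)+O(1)$ with $q$ rational. Any two of these endpoints stay at bounded distance or are eventually in a fixed order. Periodic sets have rational densities. Hence there are rationals $q_j$ such that
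\[
N(n)=\sum_{j=1}^mq_j\kappa_j(n)+o(\kappa_1(n)-\kappa_m(n)).
\]
Compare this with \eqref{eq:order}. If $\beta_1<\beta_m$, then $N(n)\sim c\log n$ with $c=\sum_jq_j/\log\beta_j>0$. If $\beta_1=\beta_m$, then the terms in $\log n$ cancel, and $N(n)\sim c\log\log n$ with $c=-\sum_jq_jd_j/\log\beta_1>0$. \autoref{pro:count} gives the asymptotics of $s_\x$, and summation gives that of $p_\x$.
\end{proof}

\begin{Example}\label{exa:constant}
For $t\ge1$, consider the morphic word
\[
\x_t=\prod_{k\ge0}1\,0^{2^k}\,1\,0^{64^k}\,1\,0^{t4^k}\,1\,0^{64^k}.
\]
Up to $O(1)$ exceptions, its pictures are the words $\cdots0\,1\,0^\ell\,1\,0\cdots$, where $\ell=2^k$ with $2^k\le n\le64^k$, or $\ell=t4^k$ with $4^k\le n\le64^k$. For $t=1$ the second set is contained in the first, and for $t=3$ they are disjoint. Thus $p_{\x_1}(n)\sim\frac56n\log_2n$ and $p_{\x_3}(n)\sim\frac76n\log_2n$, although the growth types are the same.
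\end{Example}

\begin{Example}
Every constant allowed in case (i) occurs. Given a Perron number $\beta$ and integers $d,t\ge1$, take length sequences $u_k$ and $u'_k$ of substitutions, of types $\beta^{tk}$ and $k^d\beta^{tk}$. The pictures of $\prod_k1\,0^{u_k}\,1\,0^{u'_k}$ correspond, up to $O(1)$ exceptions, to the $k$ with $u_k\le n\le u'_k$. So $c=d/(t\log\beta)$.
\end{Example}

\section{Polynomial Growth}\label{sec:poly}
In this section some piece has type $k^d$ with $d\ge1$, and we take $d$ minimal.

\begin{theorem}\label{thm:poly}
There is $c>0$ such that $p_\x(n)\sim cn^{1+1/d}$.
\end{theorem}

Call a piece \emph{medium} if it has type $k^d$, and \emph{large} if it has a greater type. The other pieces are bounded. A \emph{run} of a word is a nonempty block of zeros that is preceded and followed by nonzero letters within that word.

A \emph{template} is a formal product
\[
T=\cdots C_{-1}\,0^{Q_0}\,C_0\,0^{Q_1}\,C_1\cdots,
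\]
where the $Q_i\in\Q[X]$ have degree $d$ and positive leading coefficients. On each side, the product either continues forever or stops with a word $C_i$ that is infinite on that side. Each $C_i$ has a nonzero letter at each finite end. We write $T(k)$ for the result of substituting $k$ for $X$, and call the blocks $0^{Q_i(k)}$ its \emph{variable runs}. Only finitely many factors will be used at a time, with $k$ large.

\begin{lemma}\label{lem:template}
Some gap is medium. For every cut, there is a template $T$ with a distinguished point in one of the $C_i$ such that the following holds. For every $D$ and all large $k$, the word $\x$ around the cut at level $k$ agrees with $T(k)$ around that point up to distance $Dk^d$. For given $D$, this involves finitely many factors of $T$.
\end{lemma}
\begin{proof}
A medium solid letter $b$ cannot satisfy $\sigma^t(b)=ubv$ with $t\ge1$. Otherwise $uv$ would be nonempty, hence growing by \autoref{lem:growing}, and $b$ would be large by \eqref{eq:loop}. So if $V$ is a product of bounded and medium pieces, then some $\sigma^l(V)$ consists of bounded pieces and medium gaps. This proves the first claim. It also shows that, for large $k$, the word $\lv Vk$ is a fixed finite product of constant words and blocks $0^{Q(k)}$ with $\deg Q=d$. There is at least one such block if $V$ is growing.

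We now read $\w$ to the right of the cut. If no large piece ever appears, we meet infinitely many medium pieces, and the previous paragraph gives an infinite product. Otherwise we treat the pieces before the first large one in the same way. After applying $\sigma$ once more, by (N3), the first large piece $b$ is a gap or satisfies $\sigma(b)=ubv$ with no large piece in $u$.

If $b$ is a gap, or if $u=\varepsilon$, then $\lv bk$ is a prefix of a fixed infinite word and has length $\Omega(k^{d+1})$. This ends the template. If $u\ne\varepsilon$, then $u$ is growing by \autoref{lem:growing}, and $\lv bk$ begins with $\lv u{k-1}\lv u{k-2}\cdots$. This again gives an infinite product.

The left side is treated symmetrically. It always contains a large piece, namely $a$, by \autoref{lem:growing} and \eqref{eq:loop}. In each infinite product, the polynomials $Q_i$ are translates of finitely many polynomials, which gives the last claim.
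\end{proof}

Say that two polynomials $Q,Q'$ are \emph{related} if $Q'(rX+s)=Q(X)$ for some rationals $r>0$ and $s$. This is an equivalence relation.

\begin{lemma}\label{lem:related}
Let $Q,Q'\in\Q[X]$ have degree $d$ and positive leading coefficients. If they are not related, then the set of $k$ with $Q(k)\in Q'(\mathbb{N})$ has density zero.
\end{lemma}
\begin{proof}
For large $k$, the positive solution of $Q'(k')=Q(k)$ is a convergent Laurent series $k'=rk+s+a_1/k+\cdots$ with $r>0$. Suppose that the set does not have density zero. Then, for some $p\ge1$, this series is an integer at both $k$ and $k+p$ for infinitely many $k$. Subtracting gives $rp\in\Z$. It follows that $s\in p^{-1}\Z$ and that $a_1/k+\cdots$ vanishes for infinitely many $k$. So it vanishes identically, and the polynomials are related.
\end{proof}

\begin{proof}[Proof of \autoref{thm:poly}]
A medium gap gives $\Omega(n^{1/d})$ different run lengths between $n/4$ and $n/2$. Each of these runs can be placed at $\Omega(n)$ positions in a factor of length $n$, and a factor contains at most four of them. So $p_\x(n)=\Omega(n^{1+1/d})$, and it suffices to prove that $p_\x(n)/n^{1+1/d}$ has a finite limit.

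Fix $\epsilon>0$. By \autoref{lem:cut}, every factor of large length $n$, other than $0^n$, crosses a cut at some level $k$. The levels $k<\epsilon n^{1/d}$ give $O(\epsilon n^{1+1/d})$ factors, with a constant independent of $\epsilon$. For the other levels, \autoref{lem:template} applies with $D=\epsilon^{-d}$. A factor that contains none of the variable runs as a run is read in one of finitely many words $C_i$ padded with zeros, at distance $O(n)$ from a fixed point of that word. There are $O_\epsilon(n)$ such factors.

In each remaining factor, we mark the first variable run that it contains as a run. This yields a finite set $\Tem$, depending on $\epsilon$, of templates with a marked variable run. For $T\in\Tem$, we use the following notation.
\begin{itemize}
\item $Q_T$ is the polynomial of the marked run, and $T^+(k)$ is the part of $T(k)$ after that run.
\item $\Lambda_T$ is the word $C_i$ just before the marked run, padded on the left with zeros if it is finite.
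\item $\ell_T(k)$ is $\abs{C_i}$ plus the length of the preceding variable run, or $\infty$ if $C_i$ is infinite.
\end{itemize}
Call $(T,k,l)$ \emph{admissible} if
\[
k\ge\epsilon n^{1/d},\qquad1\le l\le\ell_T(k),\qquad l+Q_T(k)<n.
\]
Let $W(T,k,l)$ be the word of length $n$ formed by the last $l$ letters of $\Lambda_T$, then $0^{Q_T(k)}$, then a prefix of $T^+(k)$. For large $n$, these words are factors of $\x$ by \autoref{lem:template}. If $w_\epsilon(n)$ is the number of distinct ones, then
\begin{equation}\label{eq:approx}
p_\x(n)=w_\epsilon(n)+O(\epsilon n^{1+1/d})+O_\epsilon(n).
\end{equation}

Admissible triples satisfy $k=O_\epsilon(n^{1/d})$ and $Q_T(k)=\Omega_\epsilon(n)$. We discard the triples of the following three kinds.
\begin{enumerate}[(a)]
\item $Q_T(k)$ is the length of a run lying among the $n$ letters at the finite end of an infinite word $C_i$ of a template in $\Tem$. There are $O_\epsilon(1)$ such lengths of size $\Omega_\epsilon(n)$.
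\item $Q_T(k)$ is a common value of two unrelated polynomials $Q_{T'},Q_{T''}$ at nonnegative integers. By \autoref{lem:related}, there are $o(n^{1/d})$ such values below $n$.
\item $l<l_0$, where the constant $l_0$ is such that distinct words $\Lambda_T$ differ in their last $l_0$ letters.
\end{enumerate}
This changes $w_\epsilon(n)$ by $o(n^{1+1/d})$.

Suppose that $W(T,k,l)=W(T',k',l')$ for two remaining triples. By (a), the marked run of the first word is a variable run in the second, so $l\ge l'$. By symmetry, $l=l'$, and so $Q_T(k)=Q_{T'}(k')$. By (b), we have $k'=rk+s$ for rationals depending only on $T$ and $T'$. By (c), $\Lambda_T=\Lambda_{T'}$. Conversely, when these conditions hold, the two words are equal exactly when
\[
n-l-Q_T(k)\le\gamma(k),
\]
where $\gamma(k)$ is the length of the longest common prefix of $T^+(k)$ and $T'^+(rk+s)$. Compare these two products term by term. Either they are formally identical, and we may put $\gamma=\infty$, or their first difference gives a mismatch for all large $k$. In that case $\gamma(k)$ is eventually a constant plus a sum of polynomials of variable runs.

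Order $\Tem$, and count each word for the first template that produces it. For fixed $T$, distinct remaining pairs $(k,l)$ give distinct words. Fix $T$, and fix the class of $k$ modulo a common denominator of all the numbers $r$ and $s$. Apart from discarded triples, whether $(T,k,l)$ is counted is then decided by a fixed Boolean combination of inequalities of the forms
\[
rk+s\ge\epsilon n^{1/d},\qquad l\le Q(k),\qquad n-l\le Q(k),
\]
where each $Q$ is a polynomial of degree $d$. Put $k=\xi n^{1/d}$ and $l=\vartheta n$. As $n\to\infty$, these inequalities tend to
\[
r\xi\ge\epsilon,\qquad\vartheta\le\lambda\xi^d,\qquad1-\vartheta\le\lambda\xi^d,
\]
where $\lambda$ is the leading coefficient of $Q$. The limiting region is bounded, and its boundary lies on finitely many curves. The number of counted triples, divided by $n^{1+1/d}$, is a Riemann sum for a multiple of its area.

Hence $w_\epsilon(n)/n^{1+1/d}$ has a finite limit for each $\epsilon$. By \eqref{eq:approx}, the upper and lower limits of $p_\x(n)/n^{1+1/d}$ are finite and differ by $O(\epsilon)$. Letting $\epsilon$ tend to $0$ completes the proof.
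\end{proof}

\section{Bertrand-Automatic Sequences}\label{sec:bertrand}
A positional numeration system $U$ is a \emph{Bertrand system} if a word $w$ is a greedy representation, leading zeros allowed, exactly when $w0$ is one. A sequence is \emph{$U$-automatic} if a finite automaton with output computes its $n$th term from the representation of $n$. The next corollary settles the question left in \cite[Sect.~3]{MPR} when the numeration language is regular: neither $n\log n$ nor $n\log\log n$ occurs, and superlinear complexity always has a quadratic leading term.

\begin{corollary}
Let $U$ be a Bertrand numeration system with a regular numeration language, and let $\x$ be $U$-automatic. Then $p_\x(n)=O(n)$, or $p_\x(n)\sim cn^2$ for some $c>0$.
\end{corollary}
\begin{proof}
Charlier, Cisternino, and Stipulanti \cite{CCS} show that there are three possibilities. Either $U_n=n+1$, or the language is accepted by the canonical automaton of a Parry number $\beta$, which is primitive, or it is accepted by that automaton with one extra state whose only outgoing edge is a loop. As in \cite[Sect.~3]{MPR}, the word $\x$ is a coding of a fixed point of a substitution $\sigma$ on the states of a product automaton, and $\abs{\sigma^k(q)}$ counts the paths of length $k$ from a state of the numeration automaton.

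If $U_n=n+1$, then $\sigma(a)=av$ with $v$ bounded, so $\x$ is ultimately periodic. In the other two cases, every letter is bounded or has type $\beta^k$. This property survives the passage to windows in \autoref{pro:normal}, and the passage to powers if we replace $\beta$ by a power.

Consider a growing piece of the resulting tight presentation. For large $k$, the length of its image at level $k$ has the same order as the length of a word $C_k$ over the old alphabet, lying strictly between two letters of $A_1$. These words satisfy $C_{k+1}=u_k\sigma(C_k)u'_k$ with $\abs{u_ku'_k}$ bounded. If some $C_k$ contains a growing letter, then $\abs{C_k}\asymp\beta^k$. Otherwise $\abs{C_k}=O(k)$. So every growing piece has type $k$ or $\beta^k$, and we apply \autoref{thm:poly} with $d=1$ or \autoref{thm:exp} with $m=1$.
\end{proof}

\end{document}
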